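\documentclass{amsart}

\usepackage{amssymb,amsmath,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\var}{\text{-var}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[Sharp transportation--cost inequalities]{Sharp transportation--cost inequalities for Gaussian rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
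We determine which of the transportation--cost inequalities $T_r$, $1\le r\le 2$, hold for all differential equations with bounded smooth coefficients driven by a given Gaussian rough path. Talagrand's inequality $T_2$ holds for all of them if and only if the driver has independent increments. In particular, the $\varepsilon$ in Riedel's $T_{2-\varepsilon}$ inequality cannot be removed for fractional Brownian motion with Hurst parameter $H>1/2$. The inequalities with $r<2$ hold if and only if Cameron--Martin paths have bounded variation. Where $T_2$ or $T_1$ fails, we prove a substitute and show that it is optimal. We also prove $T_2$ for multidimensional Brownian diffusions without the Girsanov transformation.
\end{abstract}

\maketitle

\section*{Introduction}

A transportation--cost inequality bounds the cost of moving one probability measure onto another in terms of their relative entropy. For probability measures $\mu,\nu$ on a space with a distance $d$, and for $r\ge1$, put
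\[
 \cW_r(\nu,\mu)=\inf_{\pi}\Big(\int d(x,y)^r\,d\pi(x,y)\Big)^{1/r},\qquad
 \cE=H(\nu\,|\,\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu .
\]
Here $\pi$ runs over the couplings of $\nu$ and $\mu$, and $\cE=\infty$ unless $\nu\ll\mu$. The measure $\mu$ satisfies $T_r$ if there is a constant $C$ with $\cW_r(\nu,\mu)^2\le C\cE$ for all $\nu$. Such inequalities go back to Marton \cite{Mar96} and Talagrand \cite{Tal96}. While $T_1$ amounts to a Gaussian tail bound \cite{DGW04}, $T_2$ is equivalent to dimension--free Gaussian concentration \cite{Goz09} and implies the Poincar\'e inequality \cite{OV00}. We refer to \cite{GL10} for a survey.

Our subject is the law $\mu$, on path space, of the solution to
\begin{equation}\label{eq:sde}
 dY_t=b(Y_t)\,dt+\sum_{i=1}^m\sigma_i(Y_t)\circ dX^i_t,\qquad Y_0=\xi\in\R^d,\quad t\in[0,T],
\end{equation}
where $X$ is a continuous centered Gaussian process and the vector fields are bounded and sufficiently smooth. For Brownian motion, $T_2$ in the uniform distance is due to \"Ust\"unel \cite{Ust12}, following Djellout, Guillin and Wu \cite{DGW04}. Bayraktar and Lim \cite{BL26} recently obtained it for a stronger semimartingale distance. These proofs use the Girsanov transformation. For other drivers, $T_2$ is known in special cases, such as additive noise and scalar equations with nondegenerate diffusion coefficient \cite{Sau12,Rie17,BL26}.

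The general result for multiplicative noise is due to Riedel \cite[Theorem 2.14]{Rie17}. Suppose that $X$ lifts to a $p$-rough path with $p<3$, and that its Cameron--Martin space $\cH$ embeds into the paths of finite $q$-variation. If $q=1$, he proves $T_{2-\varepsilon}$ in the $p$-variation distance for every $\varepsilon>0$. For $q>1$, Gasteratos and Jacquier \cite{GJ23} prove an inequality for the concave cost $d^{1/q}$. Friz, Kremp, Laschos, Liero and Robinson \cite{FKLLR26} prove $T_2$ for the lift of $X$ itself with a Cameron--Martin cost. In the negative direction, Boedihardjo and Geng \cite{BG24} and Boedihardjo, Geng and Wang \cite{BGW26} show that equations driven by a multidimensional fractional Brownian motion (fBm) with $1/4<H<1/2$ can have Weibull tails of shape $1+2H$, which excludes $T_1$. These works do not decide whether the $\varepsilon$ can be removed, for instance for fBm with $H>1/2$, nor whether $q=1$ is necessary for a general driver.

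We answer both questions. Within the class of Gaussian rough paths described in Section \ref{sec:upper}, which has no restriction $p<3$, Theorems \ref{thm:T2} and \ref{thm:T1} state that
\begin{align*}
 T_2\text{ holds for every equation \eqref{eq:sde}}&\iff X\text{ has independent increments},\\
 T_1\text{ holds for every equation \eqref{eq:sde}}&\iff \cH\text{ consists of paths of bounded variation}.
\end{align*}
We also find what remains true when these inequalities fail. For $q=1$, Theorem \ref{thm:upper} gives
\begin{equation}\label{eq:main1}
 \cW_2(\nu,\mu)^2\le C\,\cE\exp\Big(C\sqrt{\log_+(1/\cE)}\Big),\qquad
 \cW_{2-\varepsilon}(\nu,\mu)^2\le e^{C/\varepsilon}\,\cE .
\end{equation}
Up to the value of $C$, both bounds are optimal for \emph{every} such driver whose increments are not independent. For $q>1$ it gives
\begin{equation}\label{eq:main2}
 \cW_{2/q}(\nu,\mu)\le C\big(\cE^{1/2}+\cE^{q/2}\big).
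\end{equation}
This controls the cost $d^{2/q}$ in place of $d^{1/q}$. If $X$ is H\"older continuous and $q$ is the least exponent for which the embedding holds, none of the three exponents in \eqref{eq:main2} can be improved (Theorem \ref{thm:exponents}). For multidimensional fBm, the sharpness of $2/q$ and $q/2$ also follows from \cite{BG24,BGW26}. Our argument applies to general drivers and needs only one component of the noise.

The proofs are arranged as follows. In Section \ref{sec:upper} we follow the strategy of \cite{Rie17}: we couple the drivers in the Cameron--Martin distance and control the solution map by the counting argument of Cass, Litterer and Lyons \cite{CLL13}. To reach the endpoint, we truncate the random Lipschitz constant by means of the a priori bound on the solution. Section \ref{sec:T2} concerns $T_2$. For independent increments we prove it through the Euler scheme, which answers the request in \cite[Example 2.15]{Rie17} for a proof without the Girsanov transformation. Such proofs were known for scalar equations \cite{BT20}. If the increments are correlated, a large value of the past noise predicts a large value of the future noise. We let the latter push the solution away from an unstable equilibrium, and this opens gaps in the law of $Y_T$. In Section \ref{sec:tails} we exhibit an equation in $\R^2$ whose solution measures the total variation of its driver. The appendix recalls a coupling lemma.

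\subsection*{Notation}
We write $x_{s,t}=x_t-x_s$. The space of continuous paths on $[0,T]$ starting at $\xi$ is denoted by $C_\xi$ and carries the uniform topology. For an interval $J$, $\|x\|_{p\var;J}$ is the supremum of $(\sum_j|x_{t_j,t_{j+1}}|^p)^{1/p}$ over the partitions of $J$. We omit $J$ if $J=[0,T]$. For rough paths the same symbol denotes the homogeneous $p$-variation norm, and our terminology is that of \cite{FV10}. Unless stated otherwise, $\cW_r$ refers to the distance $\|x-y\|_{p\var}$ on $C_\xi$, which dominates the uniform distance.

Throughout, $X$ is a continuous centered Gaussian process in $\R^m$ with $X_0=0$ and law $\gamma$. Its Cameron--Martin space $\cH$ consists of the paths $h_t=\E[X_tG]$, where $G$ lies in the closed linear span of the variables $X^i_s$, and $|h|_\cH=\|G\|_{L^2}$. Constants $c,C>0$ may change from line to line. They may depend on $X$ and on the equation, but not on $\nu$ or $\varepsilon$.

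\section{Transportation inequalities for rough differential equations}\label{sec:upper}

Let $1\le q\le p$ with $1/p+1/q>1$, so that $q<2$. We say that $X$ satisfies $(A_{p,q})$ if there is a measurable map $S$ from $C_0$ to the geometric $p$-rough paths such that:
\begin{itemize}
 \item[(i)] $\cH$ embeds continuously into $C^{q\var}$;
 \item[(ii)] for $\gamma$-almost every $x$, the first level of $S(x)$ is $x$, and $S(x+h)=T_hS(x)$ for all $h\in\cH$, where $T_h$ is the translation operator.
\end{itemize}
For $p<3$ these are the hypotheses of \cite[Section 2.2]{Rie17}. If $X$ is a martingale, we always take for $S$ the Stratonovich lift.

We call \eqref{eq:sde} \emph{admissible} if $b,\sigma_1,\dots,\sigma_m\in\Lip^\theta$ for some $\theta>p$. This includes all $C_b^\infty$ coefficients. We write $I(x)$ for the solution driven by $S(x)$, and $\mu=\gamma\circ I^{-1}$. For martingales, $I(X)$ is the Stratonovich solution \cite[Chapter 17]{FV10}.

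We use three facts from rough path theory. In them, $\bx$ is a geometric $p$-rough path, $k\in C^{q\var}$ and $J=[s,t]\subset[0,T]$.
\begin{itemize}
 \item[(R1)] \cite[Section 9.4]{FV10} Let $\bz$ be the Young pairing of $\bx$ with the path $u\mapsto(k_u,u)$. There is a constant $K$, independent of $\bx$, $k$ and $J$, such that
 \[
  \|T_k\bx\|_{p\var;J}\le K(\|\bx\|_{p\var;J}+\|k\|_{q\var;J}),\quad
  \|\bz\|_{p\var;J}\le K(\|\bx\|_{p\var;J}+\|k\|_{q\var;J}+T).
 \]
 Equation \eqref{eq:sde} driven by $T_{\delta k}\bx$, $\delta\in[0,1]$, is the driftless equation driven by $\bz$ along the vector fields $(\sigma,\delta\sigma,b)$.
 \item[(R2)] \cite[Theorems 10.14 and 10.26]{FV10} Let $y,y'$ solve the driftless equations driven by $\bz$ along $V,V'$. If $\|\bz\|_{p\var;J}$, $|V|_{\Lip^\theta}$ and $|V'|_{\Lip^\theta}$ are at most $M$, then with $K=K(p,\theta,M)$,
 \[
  \|y\|_{p\var;J}\le K,\qquad \|y-y'\|_{p\var;J}\le K\big(|y_s-y'_s|+|V-V'|_{\Lip^{\theta-1}}\big).
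 \]
 \item[(R3)] \cite[Chapters 10 and 12]{FV10} The solution driven by $\bx$ is a uniform limit of classical solutions, driven by smooth paths that converge uniformly to the first level of $\bx$.
\end{itemize}

Let $N(\bx)\ge1$ be the least number of intervals $J$ in a partition of $[0,T]$ with $\|\bx\|_{p\var;J}\le1$ for each of them. This is a lower semicontinuous function of $\bx$. Recall that $\|\bx\|^p_{p\var;[s,t]}$ and $\|k\|^q_{q\var;[s,t]}$ are controls, that is, continuous, superadditive and zero for $s=t$. For any control $\omega$ and $\delta>0$, at most $\omega(0,T)/\delta$ points suffice to cut $[0,T]$ into intervals on which $\omega\le\delta$.

The first lemma combines two estimates of the kind found in \cite{FR13} and \cite[Lemma 2.11]{Rie17}.

\begin{lemma}\label{lem:path}
Let $y$ and $y^h$ solve an admissible equation driven by $\bx$ and $T_h\bx$, respectively. With $N=N(\bx)$ and $\delta=\|h\|_{q\var}$,
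\[
 \|y^h-y\|_{p\var}\le C\min\{N,e^{CN}\delta\}+C\delta^q .
\]
\end{lemma}

\begin{proof}
The $p$-variation seminorm on $[0,T]$ is at most the sum of the seminorms on the intervals of any partition. Fix a partition $J_1,\dots,J_N$ as in the definition of $N$. After adding at most $\delta^q$ points, we also have $\|h\|_{q\var;J}\le1$ on every interval $J$. By (R1) and (R2) with $k=h$, both solutions have $p$-variation at most $K$ on each of these intervals. Hence
\begin{equation}\label{eq:apriori}
 \|y^h-y\|_{p\var}\le 2K(N+\delta^q).
\end{equation}
This proves the claim for $\delta\ge1$.

For $0<\delta<1$, apply (R1) with $k=h/\delta$. Then $y$ and $y^h$ are driven by the same rough path $\bz$, along $(\sigma,0,b)$ and $(\sigma,\delta\sigma,b)$. By (R2), after enlarging $K$, the numbers $v_l=\|y^h-y\|_{p\var;J_l}$ satisfy $v_l\le K(\delta+\sum_{j<l}v_j)$. Induction gives $\delta+\sum_{j\le N}v_j\le(1+K)^N\delta$. Taking the minimum with \eqref{eq:apriori} finishes the proof.
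\end{proof}

The next estimate is that of \cite{CLL13}. We include the argument, since we allow arbitrary $p$.

\begin{lemma}\label{lem:N}
Under $(A_{p,q})$, we have $\gamma(N\circ S>t)\le C\exp(-ct^{2/q})$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Choose $M$ and a Borel set $A$ with $\gamma(A)\ge1/2$ on which (ii) holds and $\|S(x)\|_{p\var}\le M$. Let $x\in A$ and $|h|_\cH\le\rho$. Cut $[0,T]$ into intervals on which both the $p$-variation of $S(x)$ and the $q$-variation of $h$ are at most $1/(2K)$. By (R1),
\[
 N(S(x+h))\le1+(2KM)^p+(2K\|h\|_{q\var})^q\le C(1+\rho^q).
\]
By Borell's inequality \cite{Bor75}, the set of all such $x+h$ has inner measure at least $1-e^{-\rho^2/2}$.
\end{proof}

\begin{theorem}\label{thm:upper}
Assume $(A_{p,q})$ and let $\mu$ be the law of the solution to an admissible equation. There is a constant $C$ such that the following holds for all $\nu$ with $0<\cE=H(\nu\,|\,\mu)<\infty$.
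\begin{itemize}
 \item[(a)] If $q=1$, both inequalities in \eqref{eq:main1} hold, the second one for all $\varepsilon\in(0,1]$.
 \item[(b)] If $q>1$, inequality \eqref{eq:main2} holds.
\end{itemize}
\end{theorem}

\begin{proof}
Define a probability measure $\gamma'$ on $C_0$ by
\begin{equation}\label{eq:lift}
 d\gamma'=\Big(\frac{d\nu}{d\mu}\circ I\Big)\,d\gamma,\qquad\text{so that}\qquad \gamma'\circ I^{-1}=\nu,\quad H(\gamma'\,|\,\gamma)=\cE .
\end{equation}
The Gaussian transport inequality (\cite[Theorem 3.1]{FU04}, \cite[Theorem 1.2]{Rie17}) states that the infimum of $\E|X'-X|_\cH^2$ over couplings $(X,X')$ of $\gamma$ and $\gamma'$ is at most $2\cE$. Take a coupling for which $\eta=|X'-X|_\cH$ satisfies $\E\eta^2\le3\cE$. Put $N=N(S(X))$ and $D=\|I(X')-I(X)\|_{p\var}$. By $(A_{p,q})$ and Lemma \ref{lem:path}, almost surely
\begin{equation}\label{eq:D}
 D\le C\min\{N,e^{CN}\eta\}+C\eta^q .
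\end{equation}

Let $1\le r\le2/q$ with $r<2$, and set $s=2r/(2-r)$. H\"older's inequality gives
\[
 \cW_r(\nu,\mu)\le\|D\|_{L^r}\le C\|e^{CN}\|_{L^s}\,\cE^{1/2}+C\cE^{q/2}.
\]
Since $2/q>1$, Lemma \ref{lem:N} shows that $\|e^{CN}\|_{L^s}<\infty$. The choice $r=2/q$ proves (b).

Now let $q=1$. Then $N$ has a Gaussian tail, so $\|e^{CN}\|_{L^s}\le Ce^{Cs}$. For $r=2-\varepsilon$ we have $s\le4/\varepsilon$, and the second inequality in \eqref{eq:main1} follows. For the first, we bound the minimum in \eqref{eq:D} by $e^{CR}\eta$ on $\{N\le R\}$ and by $N$ elsewhere. For every $R\ge0$ this yields
\[
 \E D^2\le Ce^{CR}\cE+C\,\E[N^2;N>R]\le Ce^{CR}\cE+Ce^{-cR^2}.
\]
Choose $R=\sqrt{c^{-1}\log_+(1/\cE)}$, so that $e^{-cR^2}\le\cE$.
\end{proof}

\section{The quadratic inequality}\label{sec:T2}

\subsection{Independent increments}

For Brownian motion, the inequality in the next proposition can also be deduced from \cite[Section 3]{BL26} and L\'epingle's inequality. The proof below uses only Talagrand's inequality in $\R^m$ and martingale estimates.

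\begin{proposition}\label{prop:mart}
Suppose that $X$ has independent increments, that $p>2$, and that $b,\sigma_i\in\Lip^\theta$ with $\theta>2$. Then the law $\mu$ of the Stratonovich solution to \eqref{eq:sde} satisfies $T_2$ for the $p$-variation distance.
\end{proposition}

\begin{proof}
The process $X$ is a martingale with bracket $Q(t)=\E[X_t\otimes X_t]$. Fix $n$ and put
\[
 t_k=kT/n,\qquad Q_k=Q(t_{k+1})-Q(t_k),\qquad w_k=T/n+\operatorname{tr}Q_k .
\]
The sum $w=\sum_{k<n}w_k$ does not depend on $n$. The Euler scheme for the It\^o form of \eqref{eq:sde}, with noise increments $\Delta_k$, is $y_0=\xi$ and
\[
 y_{k+1}=y_k+B_k(y_k)+\sigma(y_k)\Delta_k,\qquad B_k=\frac Tn\,b+\frac12\sum_{i,j}Q_k^{ij}\,(D\sigma_i)\sigma_j .
\]
The map $B_k$ is Lipschitz with constant $Cw_k$.

Let $\cE=H(\nu\,|\,\mu)<\infty$ and define $\gamma'$ by \eqref{eq:lift}. Under $\gamma$, the increments $x_{t_k,t_{k+1}}$ are independent with laws $\mathcal N(0,Q_k)$. Their joint law under $\gamma'$ has entropy at most $\cE$ relative to this product measure. Lemma \ref{lem:coupling} provides sequences $(\Delta_k)$ and $(\Delta_k')$ with these two laws, such that $\Delta_k$ is independent of $(\Delta_j,\Delta_j')_{j<k}$ and, by the Cauchy--Schwarz inequality,
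\begin{equation}\label{eq:incr}
 \E\Big(\sum_k|\Delta_k'-\Delta_k|\Big)^2\le w\sum_kw_k^{-1}\,\E|\Delta_k'-\Delta_k|^2\le2w\cE .
\end{equation}
Let $(y_k)$ and $(y_k')$ be the corresponding Euler schemes. Their difference $D_k=y_k'-y_k$ satisfies
\[
 D_{k+1}-D_k=\big(B_k(y_k')-B_k(y_k)\big)+\big(\sigma(y_k')-\sigma(y_k)\big)\Delta_k+\sigma(y_k')(\Delta_k'-\Delta_k).
\]

Let $e_l$ be the second moment of the $p$-variation of $(D_0,\dots,D_l)$. It is finite, and $\E|D_l|^2\le e_l$. We estimate the contributions of the three terms above to $e_l$. Bounding $p$-variation by total variation, the first contributes at most $Cw\sum_{k<l}w_ke_k$, and the third at most $C\cE$ by \eqref{eq:incr}. The second terms are martingale differences with second moments at most $Cw_ke_k$. L\'epingle's inequality \cite{Lep76} states that $\E\|M\|_{p\var}^2\le C_p\,\E|M_l|^2$ for $p>2$ and every martingale $(M_0,\dots,M_l)$ with $M_0=0$. Altogether,
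\[
 e_l\le C\cE+C\sum_{k<l}w_ke_k .
\]
The discrete Gronwall lemma gives $e_n\le C\cE$, with $C$ independent of $n$.

Let $\pi_n$ be the joint law of the piecewise linear interpolations of $(y_k')$ and $(y_k)$. By convexity, the $p$-variation of a piecewise linear path can be computed on its nodes. Hence $\int\|y'-y\|_{p\var}^2\,d\pi_n\le C\cE$. The Euler polygons converge to $I$ uniformly in $\gamma$-probability \cite[Section V.4]{Pro05}, and therefore also in $\gamma'$-probability, because $\gamma'\ll\gamma$. So the marginals of $\pi_n$ converge weakly to $\nu$ and $\mu$. It follows that $(\pi_n)$ is tight and that every limit point couples $\nu$ and $\mu$. The $p$-variation distance is lower semicontinuous for uniform convergence, so the bound passes to the limit.
\end{proof}

\subsection{Correlated increments}

Suppose now that the increments of $X$ are not independent. Since $X$ is Gaussian with continuous covariance, there are indices $i,j$ and times $0<s<t<u<v<T$ with $\E[X^i_{s,t}X^j_{u,v}]\ne0$. Mollifying the indicator functions of $[s,t]$ and $[u,v]$, we find $t_0\in(0,T)$ and smooth functions $\phi,\psi\colon\R\to\R^m$, compactly supported in $(0,t_0)$ and $(t_0,T)$ respectively, such that
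\[
 Z=\int_0^T\phi\cdot dX\qquad\text{and}\qquad U=\int_0^T\psi\cdot dX
\]
are correlated. These integrals are defined by integration by parts. Multiplying $\phi$ and $\psi$ by constants, we arrange that $\E Z^2=1$ and $\E[ZU]=5$. Then $U=5Z+G$, where $G$ is Gaussian and independent of $Z$.

Consider the following equation in $\R^2$, which has $C_b^\infty$ coefficients:
\begin{equation}\label{eq:gap}
 dY^1=dt,\qquad dY^2=\sum_{i=1}^m\big(\phi_i(Y^1)+\psi_i(Y^1)\sin Y^2\big)\circ dX^i,\qquad Y_0=0 .
\end{equation}
Let $(\Phi_u)_{u\in\R}$ be the flow of $\dot y=\sin y$. Since the support of $\phi$ precedes that of $\psi$, the solution for a smooth driver $x$ is
\[
 Y^1_t=t,\qquad Y^2_t=\Phi_{\int_0^t\psi\cdot dx}\Big(\int_0^t\phi\cdot dx\Big).
\]
This expression is continuous in $x$ for the uniform norm. It therefore defines the solution for every continuous driver, and by (R3) it agrees with the rough path solution whenever there is a lift. In particular,
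\[
 F:=Y_T^2=\Phi_U(Z).
\]

\begin{lemma}\label{lem:gap}
Let $a\in2\pi\N$ and $P_a=\PP(Z>a)$. Then $\PP(F>a)=P_a$, and for all sufficiently large such $a$,
\[
 \PP(|F-a|\le1)\le\tfrac14e^{-a}P_a .
\]
\end{lemma}

\begin{proof}
The maps $\Phi_u$ are increasing and fix the multiples of $\pi$. Hence $F>a$ if and only if $Z>a$. Likewise, $|F-a|\le1$ forces $|Z-a|<\pi$, and solving the flow on $(a-\pi,a+\pi)$ gives
\[
 \tan\frac{F-a}2=e^U\tan\frac{Z-a}2 .
\]
As $|y|\le|\tan y|$ for $|y|<\pi/2$ and $\tan\frac12<1$, on the event $\{|F-a|\le1\}$ we have
\[
 |Z-a|<\pi\qquad\text{and}\qquad|Z-a|\le2e^{-U}\le2e^{-5(a-\pi)-G}.
\]
Let $g$ be the standard normal density. On $(a-\pi,a+\pi)$ it is at most $e^{\pi a}g(a)$. Conditioning on $G$, we obtain
\[
 \PP(|F-a|\le1)\le4e^{-5(a-\pi)}\,\E[e^{-G}]\,e^{\pi a}g(a)=Ce^{-(5-\pi)a}g(a).
\]
The claim follows because $P_a\ge g(a)/(2a)$ and $5-\pi>1$.
\end{proof}

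\begin{proposition}\label{prop:fail}
Let $X$ be any continuous centered Gaussian process whose increments are not independent, and let $\mu$ be the law of the solution to \eqref{eq:gap}. The following statements hold for the uniform distance, and hence for every larger one.
\begin{itemize}
 \item[(a)] There is a sequence of measures $\nu$ with $0<\cE\to0$ and
 \[
  \cW_2(\nu,\mu)^2\ge\tfrac14\,\cE\exp\Big(\sqrt{\tfrac12\log(1/\cE)}\Big).
 \]
 \item[(b)] For every sufficiently small $\varepsilon>0$ there is a measure $\nu$ with $0<\cE<\infty$ and
 \[
  \cW_{2-\varepsilon}(\nu,\mu)^2\ge\tfrac14e^{1/(8\varepsilon)}\cE .
 \]
 \item[(c)] There is no constant $C$ such that $\operatorname{Var}f(F)\le C\,\E[f'(F)^2]$ for all $f\in C_b^\infty(\R)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $a\in2\pi\N$ be large and put $\tau=e^{-a}P_a/4$. Then $e^{-a^2}\le\tau\le1$. Regard $F$ as a function on path space and define
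\[
 d\nu=\big(1+e^{-a}(\mathbf 1_{\{F>a\}}-P_a)\big)\,d\mu .
\]
Since $P_a\le1/2$, we have $\nu(F>a)\ge P_a+2\tau$. By Lemma \ref{lem:gap}, $\mu(F>a-1)\le P_a+\tau$. Every coupling of $\nu$ and $\mu$ therefore gives mass at least $\tau$ to the pairs $(y',y)$ with $F(y')>a$ and $F(y)\le a-1$. Such pairs are at distance at least $1$, so
\begin{equation}\label{eq:lowW}
 \cW_r(\nu,\mu)^r\ge\tau\qquad\text{for all }r\ge1 .
\end{equation}
The inequality $\log u\le u-1$ gives $\cE\le\int(\frac{d\nu}{d\mu}-1)^2d\mu\le e^{-2a}P_a$. Pinsker's inequality gives $\cE\ge2(2\tau)^2$. Thus
\begin{equation}\label{eq:ent}
 \tau\ge\tfrac14e^a\cE\qquad\text{and}\qquad\cE\ge e^{-2a^2}.
\end{equation}
Part (a) follows from \eqref{eq:lowW} and \eqref{eq:ent} on letting $a\to\infty$.

For $r=2-\varepsilon\ge1$, the same estimates give
\[
 \cW_r(\nu,\mu)^2\ge\tau^{1+\varepsilon/r}\ge\tau^{1+\varepsilon}\ge\tfrac14e^{a-\varepsilon a^2}\cE .
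\]
For small $\varepsilon$ we can choose $a\in2\pi\N$ between $1/(4\varepsilon)$ and $1/(2\varepsilon)$. Then $a-\varepsilon a^2\ge1/(8\varepsilon)$, which proves (b).

For (c), take a smooth $f$ with $f=0$ on $(-\infty,a-1]$, $f=1$ on $[a,\infty)$ and $|f'|\le2$. For large $a$ we have $\operatorname{Var}f(F)\ge P_a\,\PP(F\le a-1)\ge P_a/2$, whereas $\E[f'(F)^2]\le e^{-a}P_a$.
\end{proof}

\begin{theorem}\label{thm:T2}
Assume $(A_{p,q})$. The following are equivalent.
\begin{itemize}
 \item[(a)] $X$ has independent increments.
 \item[(b)] For every admissible equation, $\mu$ satisfies $T_2$ for the $p$-variation distance.
 \item[(c)] For every equation in $\R^2$ with $C_b^\infty$ coefficients, the law of $Y_T$ satisfies a Poincar\'e inequality.
\end{itemize}
If $q=1$ and these conditions fail, then both bounds in \eqref{eq:main1} are optimal up to the value of $C$.
\end{theorem}

\begin{proof}
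A nonzero continuous martingale has infinite $2$-variation with positive probability. So under (a), either $X=0$ or $p>2$, and (b) follows from Proposition \ref{prop:mart}. The inequality $T_2$ passes to images under Lipschitz maps \cite[Lemma 2.1]{DGW04}, here $y\mapsto y_T$. On Euclidean space it implies the Poincar\'e inequality (\cite{OV00}, \cite[Section 8]{GL10}). Thus (b) implies (c). The implication from (c) to (a) and the last assertion are contained in Proposition \ref{prop:fail}.
\end{proof}

\section{Tails and the variation of Cameron--Martin paths}\label{sec:tails}

We now show that the exponent $q$ in Theorem \ref{thm:upper} is forced by the process. For a scalar path $x$ starting at $0$, consider
\begin{equation}\label{eq:tv}
 dY^1=-\sin(Y^1)\,dt+\cos(Y^1)\circ dx,\qquad dY^2=\sin(Y^1)\circ dx,\qquad Y_0=0 .
\end{equation}
When $x$ moves fast, $\sin Y^1$ follows the sign of $dx$, so that $Y^2$ adds up the sizes of the oscillations of $x$. To make this precise, let $u$ solve
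\begin{equation}\label{eq:u}
 u_t=x_t-\int_0^t\sinh u_s\,ds .
\end{equation}
The difference $v=u-x$ solves $\dot v=-\sinh(v+x)$ and stays bounded by $\|x\|_\infty$. Hence $u$ exists for every continuous $x$ and depends continuously on $x$ in the uniform norm. Put
\begin{equation}\label{eq:explicit}
 Y^1_t=\arctan(\sinh u_t),\qquad Y^2_t=\log\cosh u_t+\int_0^t\tanh u_s\,\sinh u_s\,ds .
\end{equation}
Then $\cos Y^1=1/\cosh u$ and $\sin Y^1=\tanh u$, and differentiation shows that \eqref{eq:explicit} solves \eqref{eq:tv} for smooth $x$. As in Section \ref{sec:T2}, this formula defines the solution for every continuous driver and agrees with the rough path solution. We write $z(x)=Y^2_T$ and note that $z(x)\ge0$.

\begin{lemma}\label{lem:tv}
Suppose that $R>0$ satisfies $|x_{s,t}|<R+(t-s)\sinh R$ for all $s<t$. Then for any $M$ non-overlapping intervals $[s_j,t_j]\subset[0,T]$,
\[
 z(x)\ge\sum_{j=1}^M|x_{s_j,t_j}|-4MR-T .
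\]
\end{lemma}

\begin{proof}
Suppose that $u_t\ge2R$ for some $t$, and let $s$ be the last time before $t$ with $u_s=R$. Then \eqref{eq:u} gives $x_{s,t}\ge R+(t-s)\sinh R$, a contradiction. The case $u_t\le-2R$ is symmetric, so $\|u\|_\infty\le2R$. Using \eqref{eq:u} again,
\[
 \sum_j|x_{s_j,t_j}|\le4MR+\int_0^T|\sinh u_s|\,ds .
\]
Finally, $\tanh u\,\sinh u=\cosh u-1/\cosh u\ge|\sinh u|-1$, so the integral is at most $z(x)+T$.
\end{proof}

We will sometimes assume that there are $L>0$ and $\alpha\in(0,1]$ with
\begin{equation}\label{eq:holder}
 \E|X_{s,t}|^2\le L^2|t-s|^{2\alpha}\qquad\text{for all }s,t\in[0,T].
\end{equation}

\begin{proposition}\label{prop:growth}
Fix a component $i$ and $\kappa\ge1$, and suppose that
\begin{equation}\label{eq:growth}
 \E\,z(X^i+h^i)\le C(1+|h|_\cH^\kappa)\qquad\text{for all }h\in\cH .
\end{equation}
\begin{itemize}
 \item[(a)] If $\kappa=1$, then $\|h^i\|_{1\var}\le C|h|_\cH$ for all $h\in\cH$.
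 \item[(b)] If \eqref{eq:holder} holds, then $h^i\in C^{q\var}$ for all $h\in\cH$ and all $q>\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $|h|_\cH=1$ and write $k=h^i$.

(a) Fix a partition $(t_j)$ with $M$ intervals, and $\delta>0$. By uniform continuity, there is $L_\delta$ with $|k_{s,t}|\le\delta/2+L_\delta(t-s)$ for all $s<t$. For every continuous $x$ and all large $\lambda$, the path $x+\lambda k$ therefore satisfies the hypothesis of Lemma \ref{lem:tv} with $R=\delta\lambda$. Consequently,
\[
 \liminf_{\lambda\to\infty}\lambda^{-1}z(x+\lambda k)\ge\sum_j|k_{t_j,t_{j+1}}|-4M\delta .
\]
Let $\delta\to0$. Fatou's lemma and \eqref{eq:growth} give $\sum_j|k_{t_j,t_{j+1}}|\le C$.

(b) By the Cauchy--Schwarz inequality, $|k_{s,t}|\le L|t-s|^\alpha$. Choose $B$ with $\PP(\|X^i\|_\infty\le B)\ge1/2$. If $\|x\|_\infty\le B$ and $n\ge1$, the inequality $v^\alpha\le1+v$ for $v\ge0$ gives
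\[
 |(x+2^nk)_{s,t}|\le2B+1+(2^nL)^{1/\alpha}(t-s).
\]
So Lemma \ref{lem:tv} applies to $x+2^nk$ with $R=C_1n$, where $C_1$ does not depend on $n$.

Put $\delta_n=2^{-n}(4C_1n+2B+1)$, and suppose that $k$ has $M$ non-overlapping increments of modulus at least $\delta_n$. Then $z(x+2^nk)\ge M-T$ whenever $\|x\|_\infty\le B$. Since $z\ge0$, \eqref{eq:growth} yields $M\le C2^{n\kappa}$. Every nonzero increment of modulus less than $\delta_1$ has modulus in $[\delta_n,\delta_{n-1})$ for some $n\ge2$. Hence, for every partition and every $q>\kappa$,
\[
 \sum_j|k_{t_j,t_{j+1}}|^q\le C2^\kappa(LT^\alpha)^q+C\sum_{n\ge2}2^{n\kappa}\delta_{n-1}^q<\infty .\qedhere
\]
\end{proof}

Let $\mu_i$ be the law of the solution to \eqref{eq:tv} driven by $X^i$.

\begin{lemma}\label{lem:transfer}
Equip path space with the uniform distance or a larger one.
\begin{itemize}
 \item[(a)] If $\kappa\ge1$ and $\cW_1(\nu,\mu_i)\le C(1+H(\nu\,|\,\mu_i)^{\kappa/2})$ for all $\nu$, then \eqref{eq:growth} holds.
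 \item[(b)] If $r\in[1,2]$ and $\cW_r(\cdot,\mu_i)$ is bounded on $\{\nu:H(\nu\,|\,\mu_i)\le1\}$, then \eqref{eq:growth} holds with $\kappa=2/r$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $z$ also for the $1$-Lipschitz function $y\mapsto|y^2_T|$ on path space. Conditioning $\mu_i$ on a set $\{z\le B\}$ of measure at least $1/2$ gives a measure of entropy at most $\log2$. Applying the hypothesis to it, we see that $z\in L^1(\mu_i)$ in case (a) and $z\in L^r(\mu_i)$ in case (b).

Let $\nu_h$ be the law of the solution driven by $X^i+h^i$. By the Cameron--Martin theorem, and since entropy decreases under measurable maps, $H(\nu_h\,|\,\mu_i)\le|h|_\cH^2/2$. Part (a) now follows from $\int z\,d\nu_h\le\int z\,d\mu_i+\cW_1(\nu_h,\mu_i)$.

In case (b), we have $\int z^r\,d\nu\le C$ for all $\nu$ of entropy at most $1$. By convexity of the entropy, this applies to $\nu=t^{-1}\nu_h+(1-t^{-1})\mu_i$ with $t=1+|h|_\cH^2$. Hence $\int z^r\,d\nu_h\le Ct$, and Jensen's inequality gives \eqref{eq:growth}.
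\end{proof}

\begin{theorem}\label{thm:T1}
Assume $(A_{p,q})$. The following are equivalent.
\begin{itemize}
 \item[(a)] Every path in $\cH$ has bounded variation.
 \item[(b)] The variances of the sums $\sum_j\pm X^i_{t_j,t_{j+1}}$ are bounded, uniformly over components, partitions and signs.
 \item[(c)] For every admissible equation and every $r\in[1,2)$, $\mu$ satisfies $T_r$ for the $p$-variation distance.
 \item[(d)] The measures $\mu_1,\dots,\mu_m$ satisfy $T_1$ for the uniform distance.
\end{itemize}
\end{theorem}

\begin{proof}
By the closed graph theorem, an inclusion $\cH\subset C^{q'\var}$ is automatically continuous, for any $q'\ge1$. The equivalence of (a) and (b) then follows from the identity
\begin{equation}\label{eq:dual}
 \sup_{|h|_\cH\le1}\sum_j|h^i_{t_j,t_{j+1}}|=\max_{\pm}\Big\|\sum_j\pm X^i_{t_j,t_{j+1}}\Big\|_{L^2}.
\end{equation}
Under (a), condition $(A_{p,1})$ holds, and Theorem \ref{thm:upper} gives (c). Clearly (c) implies (d). Finally, (d) implies (a) by Lemma \ref{lem:transfer}(a) and Proposition \ref{prop:growth}(a).
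\end{proof}

\begin{theorem}\label{thm:exponents}
Assume \eqref{eq:holder} and let $q_*=\inf\{q\ge1:\cH\subset C^{q\var}\}$. There is a component $i$ for which the following holds, for the uniform distance or any larger one.
\begin{itemize}
 \item[(a)] If $\kappa\ge1$ and $\cW_1(\nu,\mu_i)\le C(1+H(\nu\,|\,\mu_i)^{\kappa/2})$ for all $\nu$, then $\kappa\ge q_*$.
 \item[(b)] If $r\in[1,2]$ and $\cW_r(\cdot,\mu_i)$ is bounded on $\{\nu:H(\nu\,|\,\mu_i)\le1\}$, then $r\le2/q_*$.
\end{itemize}
In particular, if $(A_{p,q})$ holds with $q=q_*>1$, none of the three exponents in \eqref{eq:main2} can be improved.
\end{theorem}

\begin{proof}
The number $q_*$ is the maximum of the corresponding numbers for the components. Choose a component attaining it, and combine Lemma \ref{lem:transfer} with Proposition \ref{prop:growth}(b). This proves (a) and (b), and with them the optimality of $q/2$ and $2/q$.

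The exponent $1/2$ is optimal for every $\mu$ that is not a Dirac mass. Indeed, take a bounded Lipschitz function $f$ with $\int f\,d\mu=0<\int f^2d\mu$, and let $d\nu=(1+\delta f)\,d\mu$. As $\delta\downarrow0$, we have $\cW_1(\nu,\mu)\ge c\delta$ and $\cE\le C\delta^2$.
\end{proof}

\begin{example}\label{ex:bif}
Let $X$ have independent components, each a bifractional Brownian motion with covariance
\[
 2^{-K}\big((s^{2H}+t^{2H})^K-|t-s|^{2HK}\big),\qquad H\in(0,1),\quad K\in(0,1].
\]
The case $K=1$ is fBm. Put $\beta=HK$ and assume $\beta>1/4$. Then $(A_{p,q})$ holds with $q=\max\{1,2/(1+2\beta)\}$ and any $p>1/\beta$ such that $1/p+1/q>1$. See \cite[Example 2.12]{FGGR16} and \cite[Theorem 15.33 and Lemma 15.58]{FV10}.

We first check that $q=q_*$. By \cite{HV03}, $\E|X^i_{s,t}|^2$ is bounded above and below by multiples of $|t-s|^{2\beta}$. For the uniform partition with $n$ intervals, averaging over signs shows that the right side of \eqref{eq:dual} is at least $cn^{1/2-\beta}$. If $\cH\subset C^{q'\var}$, the left side is at most $Cn^{1-1/q'}$ by H\"older's inequality. Hence $q'\ge2/(1+2\beta)$.

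Next, if the increments are independent, the covariance does not depend on $t$ for $t>s$. Differentiating in $t$ gives $(s^{2H}+t^{2H})^{K-1}t^{2H-1}=(t-s)^{2\beta-1}$. Letting $s\uparrow t$ forces first $\beta=1/2$ and then $K=1$. So there are exactly three regimes.
\begin{itemize}
 \item For Brownian motion, $T_2$ holds for every admissible equation.
 \item For $\beta\ge1/2$ and $(H,K)\ne(1/2,1)$, the inequality $T_2$ fails for \eqref{eq:gap}, and the bounds \eqref{eq:main1} hold and are optimal. This covers fBm with $H>1/2$, as well as the processes with $2HK=1$ and $K<1$ considered in \cite[Example 2.15]{Rie17}.
 \item For $1/4<\beta<1/2$, the inequality $T_1$ fails for \eqref{eq:tv}, even when $m=1$. Instead we have, with optimal exponents,
 \[
  \cW_{1+2\beta}(\nu,\mu)\le C\big(\cE^{1/2}+\cE^{1/(1+2\beta)}\big).
 \]
\end{itemize}
\end{example}

\begin{remark}
Theorems \ref{thm:T2} and \ref{thm:T1} concern the class of all equations, and particular equations can behave better. Both \eqref{eq:gap} and \eqref{eq:tv} have a drift, which cannot be avoided in general. Indeed, for $m=1$ and $b=0$ the solution is a Lipschitz function of the driver in the uniform norm, so $T_2$ holds in that distance for every $X$. Both equations are also degenerate. We do not decide whether $T_2$ holds for all autonomous, uniformly elliptic equations driven by fBm with $H>1/2$.
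\end{remark}

\section{Appendix}

\subsection{A sequential coupling}

The following construction is the one used by Marton \cite{Mar96} and Talagrand \cite{Tal96} to tensorize transport inequalities; see also \cite{DGW04}. We record it because we need the independence property that it provides.

\begin{lemma}\label{lem:coupling}
For $0\le k<n$, let $g_k=\mathcal N(0,Q_k)$ be Gaussian measures on $\R^m$ with $Q_k\le w_k\operatorname{Id}$ and $w_k>0$. Let $g$ be their product, and let $H(\lambda\,|\,g)<\infty$. Then there are random sequences $(\Delta_k)$ and $(\Delta_k')$ with laws $g$ and $\lambda$, such that each $\Delta_k$ is independent of $(\Delta_j,\Delta_j')_{j<k}$ and
\[
 \sum_kw_k^{-1}\,\E|\Delta_k'-\Delta_k|^2\le2H(\lambda\,|\,g).
\]
\end{lemma}

\begin{proof}
Let $\lambda_k(\cdot\,|\,x_0,\dots,x_{k-1})$ be the conditional law under $\lambda$ of the $k$-th coordinate given the preceding ones. Given $(\Delta_j,\Delta_j')_{j<k}$, draw $(\Delta_k,\Delta_k')$ from a coupling of $g_k$ and $\Lambda_k=\lambda_k(\cdot\,|\,\Delta_0',\dots,\Delta_{k-1}')$ that is optimal for the quadratic cost. Such couplings can be chosen measurably \cite[Corollary 5.22]{Vil09}. The laws and the independence are as claimed by construction. Talagrand's inequality \cite{Tal96} for $g_k$ gives
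\[
 \E|\Delta_k'-\Delta_k|^2\le2w_k\,\E H(\Lambda_k\,|\,g_k),
\]
and the chain rule for entropy gives $\sum_k\E H(\Lambda_k\,|\,g_k)=H(\lambda\,|\,g)$.
\end{proof}

\end{document}
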